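\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Hcal}{\mathscr{H}}
\newcommand{\Lcal}{\mathscr{L}}
\newcommand{\Rcal}{\mathscr{R}}
\newcommand{\Hfin}{\mathscr{H}_{\mathrm{fin}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title[]{A short solution to Hilbert's tenth problem for entire functions of bounded order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03B25; Secondary: 30D15, 11U05}
\keywords{Hilbert's tenth problem, entire functions, finite order, units}

\begin{abstract}
Pasten proved that, for each $\rho\ge 0$, the integers are positive existentially definable in the ring of entire functions of order at most $\rho$, so that Hilbert's tenth problem for this ring is unsolvable. We give a short proof that needs only textbook complex analysis. For $\rho\ge 1$ it rests on a single congruence between two units. The resulting formula does not depend on $\rho$, and it also works in the ring of all entire functions of finite order.
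\end{abstract}

\maketitle


\section{Introduction}

By the theorem of Davis, Putnam, Robinson, and Matiyasevich \cite{DPR,Matiyasevich}, no algorithm can tell which polynomial equations over $\Z$ have an integer solution. The corresponding question for the ring $\Hcal$ of complex entire functions of one variable $z$, with coefficients in $\Z[z]$, is a well-known open problem. Undecidability is known for several subrings of $\Hcal$: polynomials \cite{Denef}, exponential polynomials \cite{CGFPPV}, rings of lacunary functions of finite order \cite{GFPlacunary}, and functions of bounded order \cite{Pasten}. There are also results for non-archimedean entire functions \cite{LipPhe,GFPpos} and, in a larger language, for several complex variables \cite{PheidasVidaux}.

The purpose of this note is to simplify the case of bounded order. The \emph{order} of $f\in\Hcal$ is the infimum of the $\beta\ge 0$ for which $\log\max_{|z|\le r}|f(z)|\le O(r^\beta)$ as $r\to\infty$. We write $\Hcal^\rho$ for the ring of entire functions of order at most $\rho$, and $\Hfin$ for the union of these rings over all real $\rho\ge 0$. All of them are regarded as structures over $\Lcal_z=\{0,1,z,+,\cdot,=\}$. We give a new proof of the two main results of \cite{Pasten}:

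\begin{theorem}[Pasten]\label{ThmMain1}
For every $\rho\ge 0$, some positive existential $\Lcal_z$-formula defines $\Z$ in $\Hcal^\rho$.
\end{theorem}

\begin{theorem}[Pasten]\label{ThmMain2}
For every $\rho\ge 0$, the ring $\Hcal^\rho$ has undecidable positive existential $\Lcal_z$-theory, and no algorithm decides whether a polynomial equation with coefficients in $\Z[z]$ is solvable in $\Hcal^\rho$.
\end{theorem}

The same argument yields the following extension, which to our knowledge is new. The formulas of \cite{Pasten} grow with $\rho$ and do not give it.

\begin{theorem}\label{ThmMain3}
A single positive existential $\Lcal_z$-formula defines $\Z$ in every ring $\Rcal$ with $\Hcal^1\subseteq\Rcal\subseteq\Hfin$. The conclusions of Theorem \ref{ThmMain2} hold for each such ring, and in particular for $\Hfin$.
\end{theorem}

The proof in \cite{Pasten} starts from Denef's Pell equation $X^2-(z^2-1)Y^2=1$, which has transcendental solutions in $\Hcal^\rho$ as soon as $\rho\ge 1$. The work consists in excluding them. This is done with the classification and the growth estimates of \cite{CGFPPV}, divisibility properties of Chebyshev polynomials, and the Galois theory of real cyclotomic fields.

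Our observation is that the Pell equation is unnecessary in precisely the range where it causes trouble. For $\rho\ge 1$ the ring $\Hcal^\rho$ has non-constant units, and one can use instead the congruence
\begin{equation}\label{EqnCong}
X^n\equiv 1+n(X-1) \bmod (X-1)^2 \qquad\mbox{in } \Z[X,X^{-1}],\quad n\in\Z.
\end{equation}
This congruence is a familiar tool for Laurent polynomial rings (see \cite{Pappas,PheidasZahidi} for Hilbert's tenth problem in that setting), and recovering an integer from a derivative is an idea that also appears in \cite{PheidasVidaux}. The new step is Lemma \ref{LemmaUnits}, a converse to \eqref{EqnCong} for units of finite order. For $\rho<1$, Denef's definition of $\Z$ works unchanged. This is implicit in \cite[Sections 2 and 3]{Pasten}, and we prove it directly in Lemma \ref{LemmaPell}.

Apart from basic function theory, the definability proofs use only two classical facts (see \cite[Chapters XI and XII]{Conway}):
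\begin{itemize}
\item (Hadamard) A function in $\Hcal^\rho$ without zeros has the form $e^P$, where $P$ is a polynomial of degree at most $\rho$.
\item (Picard) An entire function that omits two complex values is constant.
\end{itemize}


\section{A congruence between units}

\begin{lemma}\label{LemmaUnits}
Let $a=e^P$ and $b=e^Q$, where $P,Q\in\C[z]$ and $P$ is non-constant. If
\begin{equation}\label{EqnUnits}
b=1+t(a-1)+(a-1)^2g
\end{equation}
for some $t\in\C$ and $g\in\Hcal$, then $t\in\Z$.
\end{lemma}

\begin{proof}
Since $P:\C\to\C$ is surjective, the set $S=P^{-1}(2\pi i\Z)$ is infinite. At each point of $S$ we have $a=1$, so \eqref{EqnUnits} and its derivative give $b=1$ and $b'=ta'$ there. As $a'=P'a$ and $b'=Q'b$, the polynomial $Q'-tP'$ vanishes on $S$, hence identically. Thus $b=ce^{tP}$ for some $c\in\C$. Evaluating at a point where $P=0$ and at a point where $P=2\pi i$, both of which lie in $S$, we find $1=c$ and $1=ce^{2\pi it}$. Therefore $t\in\Z$.
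\end{proof}


\section{The Pell equation in order less than one}

The change of variable in the next proof is taken from \cite[Section 2]{CGFPPV}.

\begin{lemma}\label{LemmaPell}
If $x,y\in\Hcal$ have order less than $1$ and $x^2-(z^2-1)y^2=1$, then $y(1)\in\Z$.
\end{lemma}

\begin{proof}
For $s\in\C^\times$ put
$$
\zeta(s)=\frac{s+s^{-1}}{2},\qquad \omega(s)=\frac{s-s^{-1}}{2},\qquad F(s)=x(\zeta(s))+\omega(s)\,y(\zeta(s)).
$$
The substitution $s\mapsto 1/s$ fixes $\zeta$ and changes the sign of $\omega$, and $\omega^2=\zeta^2-1$. Hence $F(s)F(1/s)=1$, and $F$ has no zeros. If $n\in\Z$ is the winding number of $F$ along the unit circle, then $s^{-n}F(s)$ has a holomorphic logarithm on $\C^\times$. Splitting its Laurent series, we get entire functions $G$ and $H$ with
$$
F(s)=s^ne^{G(s)+H(1/s)}.
$$

Choose $\beta<1$ larger than the orders of $x$ and $y$. As $s\to\infty$ we have $\log|F(s^{\pm1})|\le O(|s|^\beta)$, while $G(1/s)$ and $H(1/s)$ stay bounded. So the entire functions
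$$
e^{G(s)}=s^{-n}F(s)e^{-H(1/s)}\qquad\mbox{and}\qquad e^{H(s)}=s^{n}F(1/s)e^{-G(1/s)}
$$
have order at most $\beta$, and Hadamard's theorem makes them constant. Thus $F(s)=cs^n$, where $c=\pm1$ because $F(1)^2=1$. Finally, $\zeta(1)=\omega'(1)=1$ and $\zeta'(1)=\omega(1)=0$, so that $y(1)=F'(1)=\pm n$.
\end{proof}


\section{Definability of the integers}

Consider the formulas
\begin{align*}
\Psi(t):&\quad \exists u,a,b,f,g,\quad (t^2+1)abu=1\ \wedge\ a=1+z+z^2f\ \wedge\ b=1+t(a-1)+(a-1)^2g,\\
\Phi(t):&\quad \exists u,x,y,f,\quad (t^2+1)u=1\ \wedge\ x^2-(z^2-1)y^2=1\ \wedge\ y=t+(z-1)f.
\end{align*}
After expanding and moving the negative terms across, both are positive existential $\Lcal_z$-formulas. In any subring of $\Hcal$ containing $z$, each of them forces $t$ to omit the values $\pm i$, and so $t\in\C$ by Picard's theorem.

\begin{proof}[Proof of Theorem \ref{ThmMain1}]
\emph{The case $\rho\ge1$.} We show that $\Psi$ defines $\Z$ in any ring $\Rcal$ with $\Hcal^1\subseteq\Rcal\subseteq\Hfin$. Suppose that $\Psi(t)$ holds in $\Rcal$. The first equation shows that $a$ and $b$ have no zeros, so Hadamard's theorem gives $a=e^P$ and $b=e^Q$ with $P,Q\in\C[z]$. The second gives $a'(0)=1$, so $P$ is non-constant. By the third equation and Lemma \ref{LemmaUnits}, $t\in\Z$.

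Conversely, let $t=n\in\Z$. The Laurent polynomial $X^n-1-n(X-1)$ and its derivative vanish at $X=1$, so it equals $(X-1)^2L(X)$ for a Laurent polynomial $L$. Then $\Psi(n)$ is witnessed by the following elements of $\Hcal^1$:
$$
a=e^z,\qquad b=e^{nz},\qquad u=\frac{e^{-(n+1)z}}{n^2+1},\qquad f=\frac{e^z-1-z}{z^2},\qquad g=L(e^z).
$$

\emph{The case $\rho<1$.} We show that $\Phi$ defines $\Z$ in $\Hcal^\rho$. If $\Phi(t)$ holds, then $t=y(1)$, which is an integer by Lemma \ref{LemmaPell}.

Conversely, let $t=n\in\Z$. Following \cite{Denef}, put $w=\sqrt{z^2-1}$ and write $(z+w)^{|n|}=x+yw$ with $x,y\in\Z[z]$. Taking norms gives $x^2-(z^2-1)y^2=1$, and the binomial theorem gives $y(1)=|n|$. After replacing $y$ by $-y$ if $n<0$, the polynomials $x$, $y$, $f=(y-n)/(z-1)$ and $u=1/(n^2+1)$ witness $\Phi(n)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{ThmMain2} and \ref{ThmMain3}]
The first assertion of Theorem \ref{ThmMain3} was just proved. In any of the rings under consideration, let $\Theta\in\{\Psi,\Phi\}$ be the formula that defines $\Z$. A polynomial $D\in\Z[T_1,\dots,T_k]$ has an integer zero if and only if the ring satisfies
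$$
\exists t_1,\dots,t_k,\quad D(t_1,\dots,t_k)=0\ \wedge\ \Theta(t_1)\wedge\dots\wedge\Theta(t_k).
$$
This sentence asserts the solvability of a finite system of equations over $\Z[z]$. The system can be merged effectively into one equation: for $A,B\in\Hcal$, comparing orders of vanishing at $0$ shows that $A^2-zB^2=0$ only when $A=B=0$. Undecidability now follows from \cite{DPR,Matiyasevich}.
\end{proof}

We remark that the argument does not reach the full ring $\Hcal$. There, $a=e^z$ and $b=\exp(t(e^z-1))$ satisfy \eqref{EqnUnits}, with a suitable $g$, for every $t\in\C$.


\end{document}
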